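# A Short Completeness Proof for the Bunched Logic DIBI

Claude

*Autonomous unpublished manuscript*

**Abstract.** DIBI is a bunched logic for dependence and independence. Its main metatheorem, due to Bao, Docherty, Hsu and Silva, says that its Hilbert system is sound and complete for its Kripke semantics. We give a short, self-contained proof. It rests on one observation: dividing the complement of an ideal by a directed set of formulas gives the complement of an ideal again. This supplies every prime theory the proof needs and yields a single identity for the canonical model. From that identity, the frame conditions and the truth lemma follow by calculation.

## I. Introduction

The logic of bunched implications [2] adds a separating conjunction ∗ to intuitionistic logic. Bao, Docherty, Hsu and Silva [1] added a further, non-commutative conjunction ⨟ in order to express conditional independence. They called the resulting logic DIBI and proved it sound and complete for frames with two non-deterministic operations.

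Their proof follows Docherty's duality-theoretic method [3]. It establishes algebraic completeness, turns algebras into frames and frames into algebras, and concludes with a representation theorem. The prime extension lemma, the embedding argument and eleven of the twelve frame conditions are referred to [3].

In this paper we prove the same theorem, for the full language and the same frames, using no outside result except Zorn's lemma. Section II explains the idea. Section III recalls the logic and proves soundness, and Section IV proves completeness. Section V discusses earlier work. An independent appendix gives a direct proof of the characterization of conditional independence in [1].

## II. Overview of the contributions

*The difficulty.* The states of a canonical model must be prime theories, but a product of prime theories need not be prime. Associativity, units, reverse exchange and the truth lemma all require prime witnesses. For reverse exchange alone, [1] defines a predicate on pairs of filters, proves two closure properties of it, and constructs two proper filters satisfying it.

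*Division.* We split the notion of a prime theory into two halves: being *directed*, and being a *grill* (the complement of an ideal). Directed sets can be multiplied elementwise, with no closure step. Grills can be divided by directed sets. A maximal directed subset x of a grill S is its own quotient, x = S/x, so it is prime without further argument. Thus one distributivity calculation both produces prime theories and keeps their products inside a prescribed theory.

*One identity.* Write |Γ| for the set of prime theories containing Γ. For each conjunction ∘, interpreted by an operation • on sets of states, division gives

|Γ| • |Δ| = |Γ ∘ Δ|.

With this identity, no further witnesses have to be constructed. Reverse exchange takes one line, and one chain of equivalences proves the truth lemma for all four implications.

## III. The Logic DIBI

### A. Syntax and semantics

Formulas are built from atoms p and constants ⊤, ⊥, I using ∨, the conjunctions ∧, ∗, ⨟, and the implications →, −∗, ⊸, ⟜.

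Consider a preorder (X, ⊑), a subset E ⊆ X, and operations ⊕, ⊙ : X² → 𝒫(X). Extend the operations to subsets by taking unions, and write x for {x} in their arguments. Write ↑U for the upward closure of U. The next definition lists the twelve conditions of [1, Fig. 1] in this notation.

**Definition III.1 (Frame).** The structure (X, ⊑, ⊕, ⊙, E) is a *DIBI frame* if, for all x, y, z, w ∈ X:

- (Down) ↑x ⊕ ↑y ⊆ ↑(x ⊕ y).
- (Up) ↑(x ⊙ y) ⊆ ↑x ⊙ ↑y.
- (Closure) ↑E ⊆ E.
- (Comm) x ⊕ y ⊆ y ⊕ x.
- (Assoc) (x ⊕ y) ⊕ z ⊆ x ⊕ (y ⊕ z) and (x ⊙ y) ⊙ z = x ⊙ (y ⊙ z).
- (Unit) x belongs to each of E ⊕ x, E ⊙ x and x ⊙ E.
- (Coherence) x ⊕ E ⊆ ↑x and x ⊙ E ⊆ ↑x.
- (Exchange) (x ⊙ y) ⊕ (z ⊙ w) ⊆ (x ⊕ z) ⊙ (y ⊕ w).

Each variable occurs exactly once on each side of its condition. Taking unions therefore gives the same conditions for subsets in place of states.

We treat the conjunctions and implications together. Throughout, (∘, ⇒, •) stands for any one row of this table.

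| Row | P ∘ Q | P ⇒ Q | U • V |
|---|---|---|---|
| 1 | P ∧ Q | P → Q | U ∩ V |
| 2 | P ∗ Q | P −∗ Q | ↑(U ⊕ V) |
| 3 | P ⨟ Q | P ⊸ Q | U ⊙ V |
| 4 | Q ⨟ P | P ⟜ Q | V ⊙ U |

**Definition III.2 (Model).** A *model* is a frame with an up-set ⟦p⟧ ⊆ X for each atom p. The set ⟦P⟧ of states satisfying P is given by

⟦⊤⟧ = X, ⟦⊥⟧ = ∅, ⟦I⟧ = E, ⟦P ∨ Q⟧ = ⟦P⟧ ∪ ⟦Q⟧,

⟦P ∘ Q⟧ = ⟦P⟧ • ⟦Q⟧,

x ∈ ⟦P ⇒ Q⟧ iff ↑x • ⟦P⟧ ⊆ ⟦Q⟧.

We write P ⊨ Q if ⟦P⟧ ⊆ ⟦Q⟧ in every model.

By induction, every ⟦P⟧ is an up-set. The case of I uses (Closure), the case of ⨟ uses (Up), and the implications use that ↑x shrinks as x grows.

These are the clauses of [1, Fig. 2], except that the clause for −∗ is written there as x ⊕ ⟦P⟧ ⊆ ⟦Q⟧. The two versions agree, because ⟦Q⟧ is an up-set and (Down) gives

↑(↑U ⊕ V) = ↑(U ⊕ V) = ↑(U ⊕ ↑V).  (1)

Our statewise reading of P ⊨ Q is the one used in the proof in [1]. The definition printed there is worded in terms of validity throughout a model. Section IV-C treats that reading too.

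### B. Proof system

The rules are those of [1, Fig. 3]. A slash separates premises from conclusion.

*Lattice rules.*

- P ⊢ P, P ⊢ ⊤ and ⊥ ⊢ P.
- P ⊢ R, Q ⊢ R / P ∨ Q ⊢ R.
- P ⊢ Qᵢ / P ⊢ Q₁ ∨ Q₂.
- P ⊢ Q, P ⊢ R / P ⊢ Q ∧ R.
- Q ⊢ R / P ∧ Q ⊢ R.
- P ⊢ Q₁ ∧ Q₂ / P ⊢ Qᵢ.

*Implication and monotonicity rules.*

- In every row: P ∘ Q ⊢ R / P ⊢ Q ⇒ R.
- In row 1: P ⊢ Q → R, P ⊢ Q / P ⊢ R.
- In rows 2–4: P ⊢ Q ⇒ R, Q′ ⊢ Q / P ∘ Q′ ⊢ R.
- In rows 2–4: P ⊢ P′, Q ⊢ Q′ / P ∘ Q ⊢ P′ ∘ Q′.

*Structural axioms.*

- P ∗ Q ⊢ Q ∗ P.
- (P ∗ Q) ∗ R ⊣⊢ P ∗ (Q ∗ R) and (P ⨟ Q) ⨟ R ⊣⊢ P ⨟ (Q ⨟ R).
- P ∗ I ⊣⊢ P, P ⨟ I ⊣⊢ P and P ⊢ I ⨟ P.
- (P ⨟ Q) ∗ (P′ ⨟ Q′) ⊢ (P ∗ P′) ⨟ (Q ∗ Q′).

The relation ⊢ is transitive: from Q ⊢ R we get P ∧ Q ⊢ R and then P ⊢ Q → R, which together with P ⊢ Q gives P ⊢ R. The lattice rules then make ∧ monotone, so every ∘ is monotone. The implication rules give

P ∘ Q ⊢ R iff P ⊢ Q ⇒ R.  (2)

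For the reverse direction in row 1, apply modus ponens to P ∧ Q ⊢ Q → R and P ∧ Q ⊢ Q. In the other rows, take Q′ = Q.

Moving Q to the right by (2) and using the rules for ⊥ and ∨, we obtain

⊥ ∘ Q ⊢ ⊥ and (P ∨ P′) ∘ Q ⊢ (P ∘ Q) ∨ (P′ ∘ Q).  (3)

Finally, every row has a *mirror row* ∘′ with P ∘ Q ⊣⊢ Q ∘′ P. Rows 1 and 2 are their own mirrors, and rows 3 and 4 mirror each other.

### C. Soundness

**Proposition III.3.** *In any model, each rule is valid when P ⊢ Q is read as ⟦P⟧ ⊆ ⟦Q⟧.*

*Proof.* The lattice and monotonicity rules are immediate. An up-set is the union of the sets ↑x over its members, and • preserves unions. Hence

⟦P⟧ ⊆ ⟦Q ⇒ R⟧ iff ⟦P⟧ • ⟦Q⟧ ⊆ ⟦R⟧,

which, with monotonicity, gives the implication rules.

Commutativity of ∗ is (Comm), and associativity of ⨟ is (Assoc). One direction of associativity of ∗ follows from (1) and (Assoc), and the other then follows by commutativity. For an up-set U, the conditions (Unit), (Comm) and (Coherence) give

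U ⊆ U ⊕ E ⊆ U, U ⊆ U ⊙ E ⊆ U, U ⊆ E ⊙ U,

and hence the unit axioms. Lastly, (Exchange) and (Up) give

↑((U ⊙ V) ⊕ (U′ ⊙ V′)) ⊆ ↑((U ⊕ U′) ⊙ (V ⊕ V′)) ⊆ ↑(U ⊕ U′) ⊙ ↑(V ⊕ V′). ∎

## IV. The Canonical Model of DIBI

### A. Directed sets and grills

**Definition IV.1.** A set Γ of formulas is *directed* if it is nonempty and, for all P, Q ∈ Γ, some R ∈ Γ satisfies R ⊢ P and R ⊢ Q. A set S of formulas is a *grill* if:

- P ∈ S and P ⊢ Q imply Q ∈ S;
- ⊥ ∉ S;
- P ∨ Q ∈ S implies P ∈ S or Q ∈ S.

A *prime theory* is a directed grill.

A prime theory contains ⊤ and is closed under ∧, so this is the usual notion. Every singleton {P} is directed, and we abbreviate it to P. For every Q, the set {P : P ⊬ Q} is a grill.

In each row, define

Γ ∘ Δ = {P ∘ Q : P ∈ Γ, Q ∈ Δ} and S/Δ = {P : P ∘ Δ ⊆ S}.

Thus Γ ∘ Δ ⊆ S iff Γ ⊆ S/Δ. By monotonicity, a product of directed sets is directed.

**Lemma IV.2 (Division).** *If S is a grill and Δ is directed, then S/Δ is a grill.*

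*Proof.* Monotonicity shows that S/Δ is closed under ⊢. It omits ⊥ by (3), since Δ is nonempty.

Suppose P, P′ ∉ S/Δ, so that P ∘ Q ∉ S and P′ ∘ Q′ ∉ S for some Q, Q′ ∈ Δ. Since Δ is directed, we may take Q = Q′. Then (P ∘ Q) ∨ (P′ ∘ Q) ∉ S. By (3), (P ∨ P′) ∘ Q ∉ S, so P ∨ P′ ∉ S/Δ. ∎

**Lemma IV.3 (Sandwich).** *If Γ is directed, S is a grill and Γ ⊆ S, then Γ ⊆ x ⊆ S for some prime theory x.*

*Proof.* Unions of nonempty chains of directed sets are directed. By Zorn's lemma, there is a maximal directed set x with Γ ⊆ x ⊆ S. We claim that x = S/x, with division taken in row 1. Lemma IV.2 then makes x a grill.

Since x is directed and S is closed under ⊢, we have x ∧ x ⊆ S, that is, x ⊆ S/x.

Conversely, suppose P ∧ x ⊆ S. Every member of x ∪ {P} ∪ (P ∧ x) is entailed by a member of the directed set P ∧ x. So this union is directed and lies in S. Maximality gives P ∈ x. ∎

### B. The canonical frame

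Let X be the set of prime theories, ordered by inclusion. For a set Γ of formulas, put |Γ| = {x ∈ X : Γ ⊆ x}. This is an up-set, and |x| = ↑x for x ∈ X. Define

x ⊕ y = |x ∗ y|, x ⊙ y = |x ⨟ y|, E = |I|, ⟦p⟧ = |p|.

**Lemma IV.4.** *Let Γ and Δ be directed and let Q be a formula.*

*(a) In every row, |Γ| • |Δ| = |Γ ∘ Δ|.*

*(b) |Γ| ⊆ |Q| iff P ⊢ Q for some P ∈ Γ.*

*Proof.* (a) First note that z ∈ |Γ| • |Δ| iff x ∘ y ⊆ z for some prime theories x ⊇ Γ and y ⊇ Δ. In rows 2–4 this is the definition, as x ⊕ y is already an up-set. In row 1, take x = y = z for one direction. For the other, x ∧ y ⊆ z implies x ⊆ z and y ⊆ z.

Such x and y clearly give Γ ∘ Δ ⊆ z. Conversely, suppose Γ ∘ Δ ⊆ z. Then Γ lies in the grill z/Δ, so Lemma IV.3 enlarges Γ to a prime theory x with x ∘ Δ ⊆ z. The same step in the mirror row, dividing by x, enlarges Δ to a prime theory y with x ∘ y ⊆ z.

(b) Prime theories are closed under ⊢, which gives the implication from right to left. If no member of Γ entails Q, then Γ lies in the grill {P : P ⊬ Q}. Lemma IV.3 gives a prime theory containing Γ and omitting Q. ∎

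**Proposition IV.5.** *(X, ⊆, ⊕, ⊙, E) is a DIBI frame.*

*Proof.* The sets x ⊕ y and x ⊙ y shrink as x and y grow. So replacing an argument x of ⊕ or ⊙ by ↑x = |x| does not change the result. Since x ⊕ y, x ⊙ y and E are up-sets, (Down), (Up) and (Closure) follow.

By Lemma IV.4(a), we have |Γ| ⊕ |Δ| = |Γ ∗ Δ| and |Γ| ⊙ |Δ| = |Γ ⨟ Δ| for directed Γ and Δ. This justifies the outer equalities below. Each middle step is a structural axiom, applied to each formula of the set.

x ⊕ y = |x ∗ y| = |y ∗ x| = y ⊕ x,

(x ⊕ y) ⊕ z = |(x ∗ y) ∗ z| = |x ∗ (y ∗ z)| = x ⊕ (y ⊕ z),

(x ⊙ y) ⊙ z = |(x ⨟ y) ⨟ z| = |x ⨟ (y ⨟ z)| = x ⊙ (y ⊙ z),

x ⊕ E = |x ∗ I| = |x| = ↑x,

x ⊙ E = |x ⨟ I| = |x| = ↑x,

↑x = |x| ⊆ |I ⨟ x| = E ⊙ x,

(x ⊙ y) ⊕ (z ⊙ w) = |(x ⨟ y) ∗ (z ⨟ w)| ⊆ |(x ∗ z) ⨟ (y ∗ w)| = (x ⊕ z) ⊙ (y ⊕ w).

These lines give (Comm), (Assoc), (Unit), (Coherence) and (Exchange). ∎

### C. Soundness and completeness

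**Lemma IV.6 (Truth).** *In the canonical model, ⟦P⟧ = |P| for every formula P.*

*Proof.* We use induction on formulas. Atoms and I hold by definition. The cases ⊤, ⊥ and ∨ hold because states are nonempty grills. The conjunctions are Lemma IV.4(a) for singletons. For each of the four implications, the induction hypothesis, Lemma IV.4 and (2) give

x ∈ ⟦P ⇒ Q⟧

⟺ |x| • |P| ⊆ |Q|

⟺ |x ∘ P| ⊆ |Q|

⟺ R ∘ P ⊢ Q for some R ∈ x

⟺ R ⊢ P ⇒ Q for some R ∈ x

⟺ (P ⇒ Q) ∈ x. ∎

**Theorem IV.7 (Soundness and Completeness).** *The sequent P ⊢ Q is derivable exactly when P ⊨ Q.*

*Proof.* Soundness follows from Proposition III.3 by induction on derivations. If P ⊬ Q, Lemma IV.4(b) gives a state in |P| but not in |Q|. By Proposition IV.5 and Lemma IV.6, this is a state of a DIBI model that satisfies P and not Q. ∎

The definition of entailment printed in [1] asks that Q hold at every state of each model in which P holds at every state. Read literally, it does not match derivability. In that sense p entails ⊤ −∗ p. Yet p ⊬ ⊤ −∗ p by soundness: take the frame (ℕ, =, +, +, {0}) with p true only at 0. Our proof also gives the correct statement for this reading.

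**Corollary IV.8.** *Q holds throughout every model in which P holds throughout iff ⊤ ⊢ Q is derivable after adding the single sequent ⊤ ⊢ P as an axiom.*

*Proof.* Proposition III.3 applies to each model separately, which gives soundness. Lemmas IV.2–IV.4, Proposition IV.5 and Lemma IV.6 use only that ⊢ is closed under the rules, so they apply to the enlarged system. In its canonical model P holds everywhere. If ⊤ ⊬ Q in that system, then Q fails somewhere. ∎

## V. Related Work

*Bunched logics.* The theorem is due to Bao et al. [1], whose proof is the only one for DIBI that we know of. Our canonical model is, up to isomorphism, their prime filter frame of the Lindenbaum algebra. The framework behind their proof was developed by Docherty and Pym [3], [4]. It also yields dualities, which we do not pursue. Cao, Cuellar and Appel [5] prove completeness for a family of separation logics and analyse the conditions (Up) and (Down). Gu et al. [6] construct DIBI models categorically and leave completeness aside.

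*Relevant logics.* The closest earlier method is the canonical model of Routley and Meyer [7]; see also Restall [8]. That method multiplies theories, extends theories to prime ones, and uses a "squeeze" lemma to make the factors of a product prime. The calculation in Lemma IV.2 is the familiar one behind squeezing. Lemma IV.3 is equivalent to Stone's prime filter theorem [9], and the word *grill* is Choquet's [10].

*Canonicity.* Computing an operation on closed sets from its values on formulas, and so transferring axioms, goes back to Jónsson and Tarski [11]. Gehrke and Jónsson [12] treat distributive lattices, and Dahlqvist and Pym [13] apply canonicity to distributive substructural logics. Lemma IV.4(a) is an identity of this kind.

We claim none of these ingredients as new. Our contribution is a shorter route through them. The equation x = S/x makes prime extension a consequence of division, so primeness is checked only once. Elementwise products remove the need to generate filters and prove them proper. Lemma IV.4 then replaces the separate existence arguments for each connective and frame condition, as well as the passage through algebras.

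## VI. Discussion and Future Directions

*Choice.* For countably many atoms, Lemma IV.3 does not need Zorn's lemma. Start with x = Γ and run through the formulas in order. On reaching P, replace x by x ∪ {P} ∪ (P ∧ x) if that set lies in S. The union of the stages satisfies x = S/x by the same argument.

*Deterministic frames.* As in [1], the canonical operations are non-deterministic, whereas those of the intended kernel models are partial functions. Our proof says nothing about completeness for that smaller class of frames.

## Appendix: Conditional Independence

The principal application in [1] also has a short proof. Nothing above depends on it. The converse direction uses the construction of [1], while the forward direction avoids its normal-form lemma for kernels.

A *memory* on a set of variables assigns a value to each of them, and d|A is the restriction of d to A. A *kernel* f has sets of variables D(f) ⊆ R(f). It sends each memory d on D(f) to a finitely supported distribution on the extensions of d to R(f).

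- The composite f ⊙ g is defined when R(f) = D(g). It runs f and then g.
- The composite f ⊕ g is defined when R(f) ∩ R(g) = D(f) ∩ D(g). It runs f and g independently on their parts of the input and merges the outputs.
- We write f ⊑ g if g = (f ⊕ id_T) ⊙ h for some kernel h and the identity kernel id_T on some set T of variables.
- The atom A ▷ B holds at f if some f′ ⊑ f has D(f′) = A and R(f′) ⊇ B.

A distribution μ on memories over the set Var of all variables is regarded as a kernel with empty domain.

**Theorem A.1.** *For X, Y, Z ⊆ Var, the kernel μ satisfies (∅ ▷ Z) ⨟ ((Z ▷ X) ∗ (Z ▷ Y)) iff X ∩ Y ⊆ Z and X, Y are independent given Z under μ.*

*Proof.* Suppose f ⊑ g, witnessed by T and h. Then D(g) = D(f) ∪ T and R(f) ∩ T ⊆ D(f), and h preserves its input. Hence:

(†) R(f) ⊆ R(g), R(f) ∩ D(g) = D(f), and the marginal of g(d) on R(f) is f(d|D(f)).

Assume that μ satisfies the formula. Then μ = f ⊙ k with k ⊒ g ⊕ h. Moreover, there are g′ ⊑ g and h′ ⊑ h with domain Z whose ranges contain X and Y respectively. Since R(g) ∩ R(h) ⊆ D(g), (†) gives X ∩ Y ⊆ R(g′) ∩ D(g) = Z.

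Let d be an input of k, and put z = d|Z. By (†), under k(d) the variables Z take the value z, while X and Y are independent with the laws prescribed by g′(z) and h′(z). This joint law depends only on z. The distribution μ is a mixture of the k(d), and conditioning on Z = z retains exactly the inputs with d|Z = z. So X and Y are independent given Z.

Conversely, for A ⊆ B let μ[B|A] be the kernel giving the conditional law of B given A. On inputs of probability zero, choose any distribution on extensions of the input. Put

f = μ[Z|∅], g = μ[X ∪ Z|Z], h = μ[Y ∪ Z|Z], W = X ∪ Y ∪ Z.

Since X ∩ Y ⊆ Z, the kernel g ⊕ h is defined. By conditional independence, it agrees with μ[W|Z] on inputs of positive probability. The chain rule gives μ = f ⊙ k, where k = (g ⊕ h) ⊙ μ[Var|W] ⊒ g ⊕ h. The kernels f, g and h satisfy the three atoms, so μ satisfies the formula. ∎
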